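\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\calA{{\mathcal A}}
\def\calB{{\mathcal B}}
\def\calG{{\mathcal G}}
\def\calK{{\mathcal K}}
\def\calL{{\mathcal L}}
\def\calN{{\mathcal N}}
\def\calO{{\mathcal O}}
\def\calT{{\mathcal T}}
\def\euler{{\mathcal E}}
\def\frakA{{\mathfrak A}}
\def\frakm{{\mathfrak m}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\dd{{\mathrm d}}
\def\DR{\operatorname{DR}}
\def\gr{\operatorname{gr}}
\def\mult{\operatorname{mult}}
\def\res{\operatorname{res}}
\def\var{\operatorname{Var}}
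\def\ideal#1{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein-Sato polynomials of transversal arrangements]
{Bernstein-Sato polynomial and Milnor fiber cohomology of transversal
hypersurface arrangements with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q=f_1^{m_1}\cdots f_k^{m_k}$, where the forms $f_i$ define smooth
projective hypersurfaces that meet transversally. We determine the
Bernstein-Sato polynomial $b_Q(s)$ with all its multiplicities, extending
Walther's theorem on reduced generic hyperplane arrangements. The answer is a
closed formula in the degrees and the exponents for every reduced $Q$, for every
generic hyperplane arrangement with multiplicities, and for the general $Q$ of
any numerical type. In the remaining cases certain multiplicities are decided by
a residue, and an example shows that they can depend on the coefficients.

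We also compute the top cohomology of the Milnor fiber degree by degree, and
prove the conjecture of Orlik and Randell on generic arrangements.
\end{abstract}
\maketitle

\section{Introduction}

The Bernstein-Sato polynomial $b_f(s)$ of a non-constant polynomial $f$ in $n$
variables is the monic polynomial of least degree for which there is an identity
\[
P(s)\bullet f^{s+1}=b_f(s)f^s
\]
with a differential operator $P(s)$. Kashiwara \cite{Kashiwara} showed that its
roots lie in $\QQ_{<0}$. Closed formulas are rare. The classical one concerns a
form of degree $d\ge2$ with an isolated singularity, where the answer is
$(s+1)\prod_{j=n}^{n(d-1)}(s+j/d)$; see \cite{Yano}.

Walther \cite{Walther} proved that for any homogeneous $Q$ the degrees occurring
in the top cohomology of the Milnor fiber $Q^{-1}(1)$ give roots of $b_Q(s)$.
For a reduced generic arrangement of $k>n$ hyperplanes he deduced
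\begin{equation}\label{eqn-walther}
b_Q(s)=(s+1)^{n-1}\prod_{j=n}^{2k-2}\left(s+\frac jk\right)
\end{equation}
up to one factor $s+1$, which was supplied by Saito \cite{Saito07}. The
Bernstein-Sato ideal of such an arrangement was found by Maisonobe and Bath
\cite{Maisonobe,Bath-note}. For non-reduced tame arrangements Bath determined
the roots in $[-1,0)$ and bounded the others \cite{Bath-comb,Bath-note}. Root
sets for projective hypersurfaces with isolated quasi-homogeneous singularities
are studied in \cite{Saito-wh,Bath-C3}. L\H{o}rincz and Yang \cite{LY} relate
multiplicities of roots to weight filtrations.

\bigskip

We remove from (\ref{eqn-walther}) both the assumption that the factors are
linear and the assumption that $Q$ is reduced. Let $n\ge2$ and
$Q=f_1^{m_1}\cdots f_k^{m_k}$, with $m_i\ge1$ and $f_i$ an irreducible form of
degree $d_i$. We call $Q$ a {\em transversal arrangement} if at each $x\ne0$ the
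$f_i$ that vanish at $x$ have linearly independent differentials. Put
\[
d=\sum m_id_i,\qquad \delta=\sum d_i,\qquad \sigma=\delta+(n-2)\max_i d_i-n,
\]
and for $0<\alpha\le1$ let $e(\alpha)$ be the smaller of $n-1$ and the number of
$i$ with $m_i\alpha\in\ZZ$. We leave aside monomials in independent linear forms
and powers of a quadric, whose Bernstein-Sato polynomials are classical. Our
main result, Theorem \ref{thm-main}, concerns the formula
\begin{equation}\label{eqn-main}
b_Q(s)=\prod_{0<\alpha\le1}(s+\alpha)^{e(\alpha)}\cdot
\prod_{j=n}^{d+\sigma}\left(s+\frac jd\right).
\end{equation}
Call $f_i$ {\em special} if it is the only quadric among $f_1,\ldots,f_k$, or if
it is linear and at most $n$ of $f_1,\ldots,f_k$ are linear. We prove the
following.
\begin{itemize}
\item Formula (\ref{eqn-main}) holds whenever $m_i=1$ for all special $f_i$.
This includes all reduced $Q$, and all generic arrangements of $k>n$ hyperplanes
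with arbitrary multiplicities.
\item It holds for arbitrary $d_i$ and $m_i$ if the $f_i$ are general, apart
from an explicit correction when $Q$ consists of one quadric and at most $n-2$
hyperplanes.
\item In all cases it gives the correct roots, and $b_Q(s)$ is obtained by
deleting from the second product the factors for which a certain residue
vanishes. This vanishing is not determined by $n$, the $d_i$ and the $m_i$
(Example \ref{ex-moduli}).
\end{itemize}

The first product in (\ref{eqn-main}) is the Bernstein-Sato polynomial of $Q$ on
$\CC^n\setminus\{0\}$. In Section 2 we show that the second runs over exactly
the degrees of the top cohomology of the Milnor fiber. There we also prove the
conjecture of Orlik and Randell \cite{OR}, of which \cite{Walther} contains a
part. Section 3 reduces the multiplicities to the non-vanishing of residues,
which is the subject of Section 4. Section 5 assembles the formula and gives the
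example.

\begin{notn}
We write $R=\CC[x_1,\ldots,x_n]$, with graded pieces $R_r$ and homogeneous
maximal ideal $\frakm$. The Weyl algebra is $D$, the Euler field is
$\euler=\sum x_l\del_l$, and
$\omega=\iota_\euler(\dd x_1\wedge\cdots\wedge\dd x_n)$. For a vector $\gamma$
we put $f^\gamma=\prod f_i^{\gamma_i}$.

Throughout, $Q$ is a transversal arrangement with $k>n$ or $\max d_i\ge2$; this
excludes just the monomials. Let $Z_i\subseteq\PP^{n-1}$ be the zero set of
$f_i$, and put $Z=\bigcup Z_i$, $Z_I=\bigcap_{i\in I}Z_i$ and
$M=\PP^{n-1}\setminus Z$. Whenever a rational number $\alpha>0$ is fixed we set
\[
a_i=m_i\alpha,\qquad j=d\alpha=\sum a_id_i,
\]
so that $Q^{-\alpha}=f^{-a}$. We use $j$ and $\alpha$ interchangeably as
parameters.
\end{notn}

\subsection{The Milnor fiber}\hfill

Let $F=Q^{-1}(1)$, and for $j\in\ZZ$ let $P_j\subseteq H^{n-1}_{\DR}(F)$ be the
image of $R_{j-n}\,\omega$. Since $Q=1$ on $F$ we have $P_{j-d}\subseteq P_j$.
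The theorem of Walther mentioned above says that $b_Q(-j/d)=0$ if
$P_j\ne P_{j-d}$.

The cyclic cover $F\to M$ splits $H^p_{\DR}(F)$ into the groups $H^p(M,L_j)$,
$j\in\ZZ/d\ZZ$, for local systems $L_j$ of rank one. The group $H^p(M,L_j)$ is
computed by the complex of all $\xi Q^{-\alpha}$, where $\xi$ is a regular form
on $\{Q\neq0\}$ of degree $j$ with $\iota_\euler\xi=0$. The class of $g\omega$
on $F$, for $g\in R_{j-n}$, corresponds to that of $g\omega Q^{-\alpha}$. Hence
$H^{n-1}(M,L_j)=\bigcup_iP_{j+id}$.

For a $D$-module $\calN$ put $\DR^n(\calN)=\calN/\sum\del_l\calN$. If $\calN$ is
graded by the eigenvalues of $\euler$, then only degree $-n$ contributes,
because $\sum\del_lx_l=\euler+n$. For $\calN_\alpha=R[Q^{-1}]Q^{-\alpha}$ and
$j\in\ZZ$, the map $w\mapsto w\omega$ induces
\begin{equation}\label{eqn-DR}
\DR^n(\calN_\alpha)\cong H^{n-1}(M,L_j).
\end{equation}
Indeed, on forms of degree zero $\iota_\euler$ anticommutes with $\dd$, maps
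onto the complex just described, and is injective on $n$-forms. The subspaces
$D\bullet Q^{i-\alpha}$ and $R\,Q^{i-\alpha}$ have the same image in
(\ref{eqn-DR}), namely $P_{j-id}$.

\section{Logarithmic forms and the conjecture of Orlik and Randell}

\subsection{A resolution}\hfill

For use in Section 4 we work on an intersection $Y=Z_I$ of dimension
$N=n-1-|I|\ge1$, with $I=\emptyset$ allowed. Put $\bar R=R/\ideal{f_i:i\in I}$.
As $Y$ is a complete intersection, $H^0(\calO_Y(l))=\bar R_l$, and
\begin{equation}\label{eqn-acm}
H^q(\calO_Y(l))=0\quad\text{if $0<q<N$, or if $q=N$ and }
l>\sum_{i\in I}d_i-n.
\end{equation}
Consider the map
\[
\calA=\calO_Y(1)^n\oplus\bigoplus_{i\notin I}\calO_Y\longrightarrow
\calB=\bigoplus_{i=1}^k\calO_Y(d_i),\qquad
(\theta,\lambda)\longmapsto(\theta\bullet f_i+\lambda_if_i)_i,
\]
where $\theta$ is read as a vector field and $\lambda_i=0$ for $i\in I$. It is
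surjective by transversality. Its kernel $\calK$ has the nowhere vanishing
section $v=(\euler,(-d_i)_{i\notin I})$. The quotient $\Theta=\calK/\calO_Yv$ is
the bundle of vector fields on $Y$ that are logarithmic along the $Z_i$,
$i\notin I$. It has rank $N$ and determinant $\calO_Y(n-\delta)$. The following
resolution is of a familiar kind; compare \cite{RT,Dolgachev}.

\begin{lem}\label{lem-resolution}
Assume $|I|<k$, and put
$\calA'=\calA/\calO_Yv\cong\calO_Y(1)^n\oplus\calO_Y^{k-|I|-1}$. Then
$\calK\cong\calO_Yv\oplus\Theta$. For $0\le p<N$ the sequence
\[
0\to S^p\calB^*\to S^{p-1}\calB^*\otimes\calA'^*\to\cdots\to
\Lambda^p\calA'^*\to\Lambda^p\Theta^*\to0
\]
is exact on global sections after any twist, and $H^q(\Lambda^p\Theta^*(l))=0$
for $0<q<N-p$ and all $l$. Moreover $H^0(\Lambda^p\Theta^*(l))=0$ for $l<0$.
\end{lem}
\begin{proof}
One coordinate of $v$ is a nonzero constant, so $\calO_Yv$ splits off from
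$\calA$ and from $\calK$. The displayed sequence is the exterior power of the
exact sequence of bundles $0\to\calB^*\to\calA'^*\to\Theta^*\to0$. It resolves
$\Lambda^p\Theta^*$ in $p<N$ steps by sums of bundles $\calO_Y(l)$ with $l\le0$.
Split it into short exact sequences and apply (\ref{eqn-acm}).
\end{proof}

For the rest of this section $I=\emptyset$, so that
$\Lambda^p\Theta^*=\Omega^p(\log Z)$. For $p\le n-2$ the lemma shows that
$\bigoplus_lH^0(\Omega^p(\log Z)(l))$ is generated by exterior products of the
forms
\begin{equation}\label{eqn-gens}
\dd x_l-x_l\frac{\dd f_k}{d_kf_k},\qquad
\frac{\dd f_i}{d_if_i}-\frac{\dd f_k}{d_kf_k},
\end{equation}
and that its Hilbert series is the coefficient of $u^p$ in
\begin{equation}\label{eqn-hilb}
\frac{(1+ut)^n(1+u)^{k-1}}{(1-t)^n\prod_i(1+ut^{d_i})}.
\end{equation}
Also $\Omega^{n-1}(\log Z)\cong\calO(\delta-n)$. Define
\[
C^p_j=H^0(\Omega^p(\log Z)(j-\delta)),\qquad
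h(j)=\sum_{p=0}^{n-1}(-1)^{n-1-p}\dim C_j^p.
\]
Writing $[u^p]$ for the coefficient of $u^p$, we obtain
\begin{equation}\label{eqn-h}
\sum_jh(j)t^j=\frac{t^n-(-1)^nt^\delta\pi(t)}{(1-t)^n},\qquad
\pi(t)=[u^{n-2}]\,\frac{(1-ut)^n(1-u)^{k-2}}{\prod_i(1-ut^{d_i})}.
\end{equation}

\subsection{The degrees of the top cohomology}\hfill

Multiply the elements of $C^\bullet_j$ by $f_1\cdots f_kQ^{-\alpha}$. This turns
$C_j^\bullet$ into a complex under $\dd$, whose last term is
$R_{j-n}\,\omega Q^{-\alpha}$.

\begin{prop}\label{prop-dim}
For every integer $j>0$ the natural map $H^{n-1}(C_j^\bullet)\to P_j$ is an
isomorphism. If some $a_i\notin\ZZ$ then $\dim P_j=h(j)$. Otherwise
$\dim P_j=h(j)+\binom{k-2}{n-2}$, where $\binom{-1}{n-2}=(-1)^n$.
\end{prop}
\begin{proof}
The line bundle $\calO(j-\delta)f_1\cdots f_kQ^{-\alpha}$ carries a logarithmic
connection with residues $1-a_i$. None of these is a positive integer. By
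Deligne's comparison theorem \cite[II.3.13--3.14]{Deligne} its logarithmic de
Rham complex therefore has hypercohomology $H^\bullet(M,L_j)$. In the resulting
spectral sequence, $E_1^{p,q}=H^q(\Omega^p(\log Z)(j-\delta))$ vanishes for
$q>0$ and $p+q<n-1$ by Lemma \ref{lem-resolution}. Hence
$H^p(C_j^\bullet)\to H^p(M,L_j)$ is bijective for $p<n-1$ and injective for
$p=n-1$. This proves the first claim.

Suppose $a_i\notin\ZZ$. The derived direct image of $L_j[n-1]$ on $\PP^{n-1}$ is
perverse, and it vanishes on $Z_i$ by the K\"unneth formula. Its cohomology is
thus cohomology with compact supports on the affine variety
$\PP^{n-1}\setminus Z_i$. Artin's vanishing theorem gives $H^p(M,L_j)=0$ for
$p<n-1$, so $\dim P_j=h(j)$.

If all $a_i$ are integers then $L_j$ is trivial. The first paragraph, applied to
$f_1\cdots f_k$ with $j=\delta$, together with (\ref{eqn-gens}) and
(\ref{eqn-hilb}), gives $\dim H^p(M,\CC)=\binom{k-1}p$ for $p<n-1$. Finally,
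$\sum_{p\le n-2}(-1)^{n-p}\binom{k-1}p=\binom{k-2}{n-2}$.
\end{proof}

To see where $h$ increases we interpret it through the critical points of a
master function, a device used for hyperplanes in \cite{CDFV}.

\begin{thm}\label{thm-degrees}
If $Q$ is not a power of a quadric, then $P_j\ne P_{j-d}$ if and only if
$n\le j\le d+\sigma$.
\end{thm}
\begin{proof}
Let first $k=1$, so $d_1\ge3$. By Proposition \ref{prop-dim}, $\dim P_j$ is
independent of $m_1$. The description of the cohomology of $f_1^{-1}(1)$ by the
Milnor algebra (see \cite[\S1.2]{Walther}) then gives
\[
\sum_j\dim(P_j/P_{j-d})t^j=(t+\cdots+t^{d_1-1})^n(1+t^{d_1}+\cdots+t^{d-d_1}).
\]
The first factor has $n(d_1-2)+1\ge d_1$ consecutive terms, and the claim
follows.

Now let $k\ge2$. Choose $\lambda_i\ne0$ with $\sum\lambda_id_i=0$, and let $C$
be the zero scheme of the section $\eta=\sum\lambda_i\dd f_i/f_i$ of
$\Omega^1(\log Z)$. The residues of $\eta$ are nonzero, so $C$ misses $Z$ and is
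finite. Hence the Koszul complex $(\Omega^\bullet(\log Z)(j-\delta),\eta\wedge)$
resolves $\calO_C(j-n)$. The spectral sequence argument above shows that
$(C_j^\bullet,\eta\wedge)$ is exact below degree $n-1$, and that its last
cohomology injects into $H^0(\calO_C(j-n))$. Consequently
\[
h(j)=\dim(R/\mathfrak c)_{j-n},
\]
where $\mathfrak c$ is the saturated ideal of $C$.

The polynomial $\pi(t)$ has degree $(n-2)\max d_i$. If $\max d_i\ge2$, this is
because the top term comes only from the denominators of largest degree. If all
$d_i=1$, it is because $\pi(t)=[u^{n-2}](1-u)^{k-2}(1-ut)^{n-k}$ with $k>n$. So
the numerator in (\ref{eqn-h}) has degree $\sigma+n>n$. In particular
$C\ne\emptyset$, and $R/\mathfrak c$ is Cohen-Macaulay of dimension one. The
first difference of its Hilbert function is the Hilbert function of an Artinian
quotient of $R$, which has no gaps. Thus $h(j)-h(j-1)$ is positive for
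$n\le j\le\sigma+1$ and zero otherwise. It follows that $h(j)-h(j-d)$ is
positive for $n\le j\le d+\sigma$ and zero otherwise.

The term $\binom{k-2}{n-2}\ge0$ affects $\dim P_j-\dim P_{j-d}$ only if $k\ge n$
and $\delta\le j\le d$. Such $j$ already lie in the stated range.
\end{proof}

\subsection{The conjecture}\hfill

Let $Q=H_1\cdots H_k$ be a reduced generic hyperplane arrangement, $k>n$. For a
set $\mu$ of $n-1$ indices put $Q_\mu=\prod_{i\notin\mu}H_i$, and let $J_\mu(g)$
be the Jacobian determinant of the $H_i$, $i\in\mu$, and $g$. Let $E\subseteq R$
be the linear span of the polynomials
\[
\deg(g)\,g\,J_\mu(Q_\mu)-kQ_\mu J_\mu(g),\qquad g\in R\text{ homogeneous}.
\]
The next statement is the conjecture of \cite{OR}, as formulated in
\cite[Conjecture 3.2]{Walther}.

\begin{thm}\label{thm-OR}
There is a finite dimensional graded subspace $U\subseteq R$ such that:
\begin{enumerate}
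\item $R=E\oplus(\CC[Q]\otimes U)$;
\item $g\mapsto g\omega$ induces an isomorphism $U\to H^{n-1}_{\DR}(F)$, so that
$\Omega^{n-1}_F=U\omega\oplus\dd\Omega_F^{n-2}$;
\item $U_r=0$ for $r>2k-n-2$, and
\[
\dim U_r=\begin{cases}
\binom{r+n-1}{n-1}&0\le r\le k-n,\\[2pt]
\binom{k-2}{n-1}&k-n<r<k,\\[2pt]
\binom{k-2}{n-1}-\binom{r-k+n-1}{n-1}&k\le r\le2k-n-2.
\end{cases}
\]
\end{enumerate}
\end{thm}
\begin{proof}
The $H_i$ span $R_1$, so the forms of the first kind in (\ref{eqn-gens}) are
$R$-linear combinations of those of the second kind. With
$\omega_\mu=\bigwedge_{i\in\mu}\dd H_i/H_i$, the space $C_j^{n-2}$ is therefore
spanned by the forms $gQ^{1-\alpha}\iota_\euler\omega_\mu$ with $g\in R_{j-k}$.
Since $\alpha-1=\deg(g)/k$,
\begin{align*}
\dd(gQ^{1-\alpha}\iota_\euler\omega_\mu)
&=-\iota_\euler\left(Q^{1-\alpha}\Big(\dd g-\frac{\deg(g)}k\,g\,
\frac{\dd Q_\mu}{Q_\mu}\Big)\wedge\omega_\mu\right)\\
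&=\pm\frac1k\big(\deg(g)\,g\,J_\mu(Q_\mu)-kQ_\mu J_\mu(g)\big)\,
\omega Q^{-\alpha}.
\end{align*}
By Proposition \ref{prop-dim}, $E_r$ is thus the kernel of $R_r\to P_{r+n}$.
Choose $U_r\subseteq R_r$ mapping isomorphically onto a complement of
$P_{r+n-k}$ in $P_{r+n}$. By induction $\bigoplus_iQ^iU_{r-ik}$ maps
isomorphically onto $P_{r+n}$. This gives (1), and (2) follows on letting $r$
grow in each class modulo $k$.

By (\ref{eqn-h}) we have $h(j)=\binom{j-1}{n-1}$ for $0<j<k$. The proof of
Theorem \ref{thm-degrees} shows that $h$ is constant for $j\ge\sigma+1=k-1$.
Now (3) follows from Proposition \ref{prop-dim}; for $r=k-n$ one uses
$\binom{k-2}{n-1}+\binom{k-2}{n-2}=\binom{k-1}{n-1}$.
\end{proof}

\section{Multiplicities of roots and residues}

Fix a rational number $\alpha>0$. From now on
\[
I=\{i:a_i\in\ZZ\}\ \text{ if }\alpha\le1,\qquad
I=\emptyset\ \text{ if }\alpha>1,\qquad e=e(\alpha)=\min\{|I|,n-1\}.
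\]
Put $\eps=s+\alpha$, let $A$ be the localization of $\CC[s]$ at $\ideal\eps$,
and let $D_A=D\otimes A$. We study
\[
\calL=(R[Q^{-1}]\otimes A)Q^s,\qquad\Psi=\calL/D_A\bullet Q^{s+1}.
\]
Both are graded by the degree in $x$ of the coefficient of $Q^s$, and
$\calL/\eps\calL=\calN_\alpha$. The multiplicity $\mult(\alpha)$ of $-\alpha$ as
a root of $b_Q(s)$ is the least $l$ with $\eps^lQ^s=0$ in $\Psi$.

\subsection{An upper bound}\hfill

Let $\calG\subseteq\Psi$ be the largest submodule supported at the origin, and
let $\calG_0$ consist of the elements killed by $\frakm$. Kashiwara's
equivalence gives $\calG=\CC[\del]\otimes\calG_0$, so
$\calG_0\cong\DR^n(\calG)$. Every nonzero $R$-submodule of $\calG$ meets
$\calG_0$. Hence for $w\in\calG$,
\begin{equation}\label{eqn-detect}
[w\ne0]\Longleftrightarrow[Rw\text{ has nonzero image in }\DR^n(\calG)].
\end{equation}
The first lemma is a version of \cite[Lemma 2.2]{Walther}.

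\begin{lem}\label{lem-euler}
We have $\eps\calG=0$. If $\calG\ne0$ then $j\in\ZZ$, and $\calG$ lives in
degrees at most $j-n$.
\end{lem}
\begin{proof}
For $w\in\calG_0$ of degree $r$ we have $0=\sum\del_lx_lw=(ds+r+n)w$. The scalar
equals $d\eps$ if $r=j-n$, and is a unit of $A$ otherwise.
\end{proof}

\begin{lem}\label{lem-local}
Let $p\ne0$ and $\gamma\in\ZZ^k$. The germ at $p$ of $f^\gamma Q^s\in\Psi$ is
killed by $\eps^l$, where $l$ is the number of $i\in I$ with $f_i(p)=0$ and
$\gamma_i<a_i$.
\end{lem}
\begin{proof}
We may assume $Q(p)=0$. In suitable \'etale coordinates $Q=\prod z_i^{m_i}$,
where $i$ runs over the factors vanishing at $p$ and $z_i$ is a unit times
$f_i$. Raise each exponent $\gamma_i<m_i$ step by step to $m_i$, using
\[
\del_{z_i}\bullet(z_iz^\gamma Q^s)=(m_i\eps+\gamma_i+1-a_i)z^\gamma Q^s.
\]
The scalar is a unit except at the step with $\gamma_i+1=a_i$. That step occurs
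only if $i\in I$ and the initial exponent is less than $a_i$.
\end{proof}

\begin{cor}\label{cor-bound}
We have $\eps^e\Psi\subseteq\calG$ and $\eps^{e+1}\Psi=0$. The multiplicity
$\mult(\alpha)$ is $e$ or $e+1$, and it is $e$ if $j\notin\ZZ$.
\end{cor}
\begin{proof}
At most $n-1$ factors vanish at a point $p\ne0$, so the two lemmas give
everything except $\mult(\alpha)\ge e$. For this, note that any $e$ factors have
a common zero $p\ne0$, and that the Bernstein-Sato polynomial of
$\prod z_i^{m_i}$ is $\prod_i\prod_{l=1}^{m_i}(s+l/m_i)$.
\end{proof}

The next statement also follows from \cite[Theorem 2]{Saito07}.

\begin{prop}\label{prop-e0}
If $e=0$ and $j\in\ZZ$, then $\mult(\alpha)=1$ if and only if $P_j\ne P_{j-d}$.
\end{prop}
\begin{proof}
Here $\Psi=\calG$ is killed by $\eps$, so it equals
$\calN_\alpha/D\bullet Q^{1-\alpha}$. By (\ref{eqn-DR}) the image of $RQ^s$ in
$\DR^n(\calG)$ is $P_j/P_{j-d}$. Apply (\ref{eqn-detect}).
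\end{proof}

\subsection{The residue criterion}\hfill

Assume now that $e\ge1$ and $j\in\ZZ$; in particular $\alpha\le1$.

\begin{df}\label{df-res}
Choose $J\subseteq I$ with $|J|=e$; there is no choice unless $|I|\ge n$. Let
$\calT$ be the quotient of $\calN_\alpha$ by the sum, over $i\in J$, of the
$D$-submodules of elements without pole along $f_i$. The {\em residue} is the
linear map
\[
\res_j:R_{j-n}\to\DR^n(\calT),\qquad g\mapsto[gQ^{-\alpha}].
\]
\end{df}

Thus $\res_j(g)=0$ means that $g\omega Q^{-\alpha}$ is cohomologous to a sum of
forms, each of which is regular along one of the $Z_i$ with $i\in J$.

As an $R$-module, $\calT$ is a localization of the top local cohomology module
of the complete intersection ideal $\ideal{f_i:i\in J}$. Its associated primes
are therefore minimal primes of that ideal. In particular $\calT$ has no
submodule supported at the origin. At a general point $p$ of a component of
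$\var(f_i:i\in J)$, the stalk $\calT_p$ corresponds under Kashiwara's
equivalence to a connection of rank one, so it is simple.

We need one result from Hodge theory. Let $V$ be the Kashiwara-Malgrange
filtration on $R[Q^{-1},s]Q^s$, indexed so that $s+\beta$ is nilpotent on
$\gr_V^\beta$. For $0<\alpha\le1$ the module $\gr_V^\alpha$ is a summand of the
nearby cycles, and {\em the graded pieces of the monodromy filtration
$W_\bullet$ of $\eps$ on $\gr^\alpha_V$ are semisimple $D$-modules}
(\cite[\S5]{Saito88}; see also \cite[\S5]{BB}).

This applies to $\Psi$. Indeed, $b_Q(s+i)$ is a unit of $A$ for $i\ge1$, so
$D_A\bullet Q^{s+i}$ is independent of $i\ge1$. The filtrations by the $V^\beta$
and by the $D[s]\bullet Q^{s+i}$ are cofinal, and tensoring with $A$ kills
$\gr_V^\beta$ for $\beta\ne\alpha$. Hence $\Psi\cong\gr_V^\alpha$. Since
$\eps^{e+1}\Psi=0$, the filtration $W_\bullet$, centered at zero, has
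$W_{e-1}=\ker\eps^e$ and $W_{e-2}=\ker\eps^{e-1}+\eps\Psi$. So
\begin{equation}\label{eqn-ss}
\ker\eps^e/(\ker\eps^{e-1}+\eps\Psi)\quad\text{is semisimple.}
\end{equation}

Weights were used for the root $-1$ in \cite{Saito07}. By \cite{LY}, a
multiplicity of this kind reaches the nilpotency index of the nearby cycles
exactly when $Q^{-\alpha}$ has maximal weight. The following criterion is a
concrete form of that principle.

\begin{prop}\label{prop-criterion}
\hfill
\begin{enumerate}
\item If $\res_j(g)\ne0$, then $\eps^egQ^s\ne0$ in $\Psi$. In particular
$\mult(\alpha)=e+1$.
\item If $J=I$ and $\res_j=0$, then $\mult(\alpha)=e$.
\end{enumerate}
\end{prop}
\begin{proof}
As $Q^{1-\alpha}$ has no pole along the $f_i$ with $i\in J$, setting $s=-\alpha$
gives a surjection $\rho:\Psi\to\calT$. Its kernel is generated by $\eps\Psi$
and by the elements
\begin{equation}\label{eqn-kernel}
f^\gamma Q^s\quad\text{with $\gamma_i\ge a_i$ for some $i\in J$}.
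\end{equation}

(1) Let $p$ be a general point of a component of $\var(f_i:i\in J)$. No other
factor vanishes at $p$. Lemma \ref{lem-local} gives
$(\ker\rho)_p\subseteq(\ker\eps^{e-1})_p$, and the latter is a proper submodule
of $\Psi_p$ because the local multiplicity of $-\alpha$ is $e$. Since $\calT_p$
is simple, the two are equal. So $\rho(\ker\eps^{e-1})$ vanishes at every
associated prime of $\calT$, and is zero. By (\ref{eqn-ss}) the module
$\rho(\ker\eps^e)$ is semisimple.

Choose a linear functional $\ell$ on $\calT$ that factors through
$\DR^n(\calT)$ and has $\ell(gQ^{-\alpha})\ne0$. Then
$\calT'=\{w:\ell(Rw)=0\}$ is a $D$-submodule that does not contain
$gQ^{-\alpha}$. The quotient $\calT/\calT'$ is supported at the origin, since
$\ell$ vanishes outside degree $-n$. If $\eps^egQ^s=0$, then $\rho(\ker\eps^e)$
has nonzero image in $\calT/\calT'$. Being semisimple, it then has a nonzero
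submodule supported at the origin. But $\calT$ has none.

(2) If $J=I$, then $\eps^{e-1}$ sends each element (\ref{eqn-kernel}) into
$\calG$ by Lemma \ref{lem-local}. So $\eps^e$ kills $\ker\rho$ and induces a
$D$-linear map $\calT\to\calG$ with $Q^{-\alpha}\mapsto\eps^eQ^s$. If
$\res_j=0$, then $RQ^{-\alpha}$ has image zero in $\DR^n(\calT)$, and
(\ref{eqn-detect}) gives $\eps^eQ^s=0$.
\end{proof}

\section{Non-vanishing of the residue}

We keep the assumptions $e\ge1$ and $j\in\ZZ$.

\subsection{Residues at points}\hfill

\begin{prop}\label{prop-point}
If $e=n-1$, then $j\ge n$ and $\res_j\ne0$. More precisely, $\res_j(g)\ne0$ for
every $g=g'\prod_{i\in J}f_i^{a_i-1}\in R_{j-n}$ such that $g'$ does not vanish
on all of $Z_J$.
\end{prop}
\begin{proof}
The required degree of $g'$ is the integer
$\sum_{i\in J}d_i+\sum_{i\notin J}a_id_i-n$. It exceeds $-1$ since $Q$ is not a
monomial, so such $g'$ exist. Let $p\in Z_J$ with $g'(p)\ne0$. Only the $Z_i$
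with $i\in J$ pass through $p$, so $L_j$ is trivial near $p$. Integration over a
small torus $|f_i|=\text{const}$, $i\in J$, around $p$ kills exact forms and
forms that are regular along one of these $Z_i$. By (\ref{eqn-DR}) it is a
functional on $\DR^n(\calT)$. It is nonzero on $g\omega Q^{-\alpha}$, which near
$p$ is a unit times $\bigwedge_{i\in J}\dd f_i/f_i$.
\end{proof}

\subsection{A Jacobian ring}\hfill

For the rest of this section $1\le e\le n-2$. Then $J=I$, and we use the
notation of Subsection 2.1 for $Y=Z_I$. We shall detect residues in a Jacobian
ring built by the Cayley trick. For constant coefficients this method is due to
Terasoma and Konno \cite{Terasoma,Konno}; see also \cite{AS,AsakuraSaito}. We
prove the twisted statement that we need.

Let $\bar a_i\in(0,1]$ be congruent to $a_i$ modulo $\ZZ$, and put
\[
c=\sum\bar a_id_i-n\in\ZZ,\qquad S=R[y_1,\ldots,y_k],\qquad\Phi=\sum y_if_i.
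\]
Give $x_l$ {\em weight} $1$ and $y_i$ weight $-d_i$, and call the degree in $y$
the {\em order}. The following table defines $n+k$ commuting operators
$\nabla_\nu$ on $S$, and elements $w_\nu,v_\nu\in S$:
\[
\begin{array}{l|c|c|c}
&\nabla_\nu&w_\nu&v_\nu\\ \hline
1\le l\le n&\del_l-\del_l\bullet\Phi&\del_l\bullet\Phi&x_l\\
i\in I&\del_{y_i}-f_i&f_i&-d_iy_i\\
i\notin I&y_i\del_{y_i}+\bar a_i-y_if_i&y_if_i&-d_i
\end{array}
\]
Let $\frakA\subseteq S$ be the ideal of the $w_\nu$. Euler's identity gives
$\sum v_\nu w_\nu=0$, and hence
\begin{equation}\label{eqn-euler-syz}
\sum_\nu\nabla_\nu(v_\nu g)=\Big(n+c-\sum\bar a_id_i\Big)g=0
\qquad\text{for $g\in S$ of weight $c$.}
\end{equation}

Define an $R$-linear map
\[
\tau:S\to\calT,\qquad
y^\beta\mapsto\prod_i\frac{\Gamma(\bar a_i+\beta_i)}{\Gamma(\bar a_i)}\cdot
f^{-\bar a-\beta}.
\]
On $R[y_i]$ the operator belonging to $i$ has cokernel $R[f_i^{-1}]/R$ if
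$i\in I$, and $R[f_i^{-1}]f_i^{-\bar a_i}$ if $i\notin I$. The tensor product of
these modules over $R$ is $\calT$. So $\tau$ is onto, and its kernel is the sum
of the images of the last $k$ operators. It carries the first $n$ operators to
$\del_1,\ldots,\del_n$. Therefore $\tau$ induces
\[
S\Big/\sum_\nu\nabla_\nu S\cong\DR^n(\calT),
\]
and weight $c$ corresponds to degree $-n$.

\begin{lem}\label{lem-syzygy}
Suppose $\sum w_\nu\xi_\nu=0$, where all terms are homogeneous of weight $c$ and
of order $q\ge1$. Then $\xi_\nu=v_\nu g+\sum_\mu w_\mu\zeta_{\mu\nu}$ for some
$g\in S$ and some skew-symmetric matrix $\zeta$ over $S$.
\end{lem}
\begin{proof}
Let $K_{i,q}$ be the part of weight $c$ and order $q$ in the $i$-th Koszul
homology of the $w_\nu$. We must show that multiplication by the cycle $(v_\nu)$
maps $K_{0,q-1}$ onto $K_{1,q}$. The $f_i$ with $i\in I$ form a regular
sequence, so we may pass to the Koszul complex of the remaining $w_\nu$ over
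$\bar R[y]$. Its part of weight $c$ and order $q$ consists of the global
sections of
\[
\Lambda^q\calA(c)\to\Lambda^{q-1}\calA\otimes\calB(c)\to\cdots\to S^q\calB(c),
\]
which is a right resolution of $\Lambda^q\calK(c)$. For $q\ge1$ the terms are
sums of bundles $\calO_Y(l)$ with $l>\sum_{i\in I}d_i-n$. Indeed, if $|I|<k$
then $c$ itself exceeds this bound, and if $|I|=k$ then $c$ equals it and
$l\ge c+q$. By (\ref{eqn-acm}) we get $K_{i,q}=H^{q-i}(\Lambda^q\calK(c))$; this
also holds for $i=q=0$. So we need the surjectivity of
\begin{equation}\label{eqn-wedge}
v\wedge:H^{q-1}(\Lambda^{q-1}\calK(c))\to H^{q-1}(\Lambda^q\calK(c)).
\end{equation}

If $|I|<k$, then $\calK\cong\calO_Yv\oplus\Theta$ and the cokernel of
(\ref{eqn-wedge}) is $H^{q-1}(\Lambda^q\Theta(c))$. This is zero for $q>N$. For
$q\le N$ it is $H^{q-1}(\Lambda^{N-q}\Theta^*(l))$ with
$l=\sum(\bar a_i-1)d_i<0$, which vanishes by Lemma \ref{lem-resolution}.

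If $|I|=k$, then $\calO_Y(c)$ is the canonical bundle and $\calK$ is the Atiyah
extension of $\calO_Y(1)$. There are exact sequences
\[
0\to\Omega_Y^{N-q+1}\to\Lambda^q\calK(c)\to\Omega_Y^{N-q}\to0
\]
whose connecting maps are nonzero multiples of the Lefschetz operator. The map
(\ref{eqn-wedge}) is the composite
\[
H^{q-1}(\Lambda^{q-1}\calK(c))\to H^{q-1}(\Omega_Y^{N-q+1})\to
H^{q-1}(\Lambda^q\calK(c)).
\]
The image of the first arrow is the primitive part. The second arrow is onto,
since the Lefschetz operator is injective on $H^{N-1}(Y,\CC)$, and its kernel is
the image of the Lefschetz operator. The Lefschetz decomposition of
$H^N(Y,\CC)$ finishes the proof.
\end{proof}

\begin{prop}\label{prop-jacobian}
Let $u\in S$ have weight $c$ and be homogeneous in $y$. If $u\notin\frakA$, then
$\tau(u)$ is nonzero in $\DR^n(\calT)$.
\end{prop}
\begin{proof}
Suppose $u=\sum\nabla_\nu\xi_\nu$. We may take all $w_\nu\xi_\nu$ of weight $c$,
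and their largest order $q$ as small as possible. Note that $\nabla_\nu\xi_\nu$
equals $-w_\nu\xi_\nu$ up to terms of lower order. If $q$ is at most the order
of $u$, comparing terms of that order gives $u\in\frakA$. Otherwise $q\ge1$, and
the terms of order $q$ form a syzygy as in Lemma \ref{lem-syzygy}. Take $g$ and
$\zeta$ from that lemma, homogeneous for both gradings, and replace $\xi_\nu$ by
\[
\xi_\nu-v_\nu g+\sum_\mu\nabla_\mu\zeta_{\mu\nu}.
\]
This does not change $\sum\nabla_\nu\xi_\nu$, by (\ref{eqn-euler-syz}) and
because the operators commute. But it lowers $q$, a contradiction.
\end{proof}

\begin{lem}\label{lem-monomial}
Let $\beta\in\NN^k$ with $r=c+\sum\beta_id_i\ge0$. If $\beta\ne0$, put
$\kappa=\min\{d_i:\beta_i>0\}$ and assume either that $r\le\kappa-2$, or that
$r=\kappa-1$ and the factors of degree $\kappa$ are not special. Then
$R_ry^\beta\not\subseteq\frakA$.
\end{lem}
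\begin{proof}
The ring $\bar R$ is Cohen-Macaulay of dimension at least two, so
$\dim\bar R_r$ is positive and strictly increasing for $r\ge0$. If $\beta=0$, it
suffices to set $y=0$.

Let $\kappa=1$, so $r=0$. There are more than $n$ linear factors, and any $n$ of
them are independent. Hence they satisfy a relation $\sum\eta_if_i=0$ with all
$\eta_i\ne0$. Substitute $\eta_i$ for the corresponding $y_i$, and $1$ for the
others. This sends $\frakA$ into $\frakm$ and $y^\beta$ to a nonzero constant.

Let $\kappa\ge2$. Choose coordinates in which the linear $f_i$ with $i\in I$ are
$x_{n'+1},\ldots,x_n$; then $\dim\bar R_1=n'\ge2$. Pick $\eta_i\ne0$ for
$d_i\ge\kappa$, put $G=\sum_{d_i\ge\kappa}\eta_if_i$, and let $G_\kappa$ be its
part of degree $\kappa$. Substitute $\eta_i$ for $y_i$ if $d_i\ge\kappa$,
substitute $-\del_l\bullet G$ for $y_i$ if $i\in I$ and $f_i=x_l$, and set the
remaining $y_i$ to zero. Then $y^\beta$ becomes a nonzero constant, and $\frakA$
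is sent into
\[
\ideal{f_i:i\in I}+
\ideal{\del_1\bullet G_\kappa,\ldots,\del_{n'}\bullet G_\kappa}+\frakm^\kappa.
\]
We must show that this ideal does not contain $R_r$. That is clear if
$r\le\kappa-2$. If $r=\kappa-1\ge2$, it follows from $\dim\bar R_r>n'$.

If $r=1$ and $\kappa=2$, we need $G_2$ to be degenerate on the subspace
$x_{n'+1}=\cdots=x_n=0$. Each quadric $f_i$ is nondegenerate there by
transversality. The discriminant of $G_2$ on that subspace thus contains the
monomial $\eta_i^{n'}$ for each of at least two quadrics. A polynomial with at
least two terms has a zero with all coordinates nonzero, and we choose the
$\eta_i$ accordingly.
\end{proof}

\begin{prop}\label{prop-nonzero}
If $j\ge n$ and $m_i=1$ for all special $f_i$, then $\res_j\ne0$.
\end{prop}
\begin{proof}
Choose $\beta$ minimal subject to $0\le\beta\le a-\bar a$ and
$r=c+\sum\beta_id_i\ge0$. This is possible because $\beta=a-\bar a$ gives
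$r=j-n$. If $\beta_i>0$, then $r<d_i$ by minimality, and $f_i$ is not special
since $m_i\ge a_i>1$. Lemma \ref{lem-monomial} and Proposition
\ref{prop-jacobian} provide $g\in R_r$ such that $\tau(gy^\beta)$ is nonzero in
$\DR^n(\calT)$. This class is a multiple of $\res_j(gf^{a-\bar a-\beta})$.
\end{proof}

\subsection{General coefficients}\hfill

\begin{df}\label{df-exceptional}
An integer $j$ with $n\le j\le d$ and $1\le e(j/d)\le n-2$ is {\em exceptional}
if, after renumbering, $f_1$ is a quadric, $f_2,\ldots,f_k$ are linear,
$a_2,\ldots,a_k$ are integers, and $2a_1+n+k$ is even.
\end{df}

\begin{lem}\label{lem-target}
For $j\ge n$, the space $\DR^n(\calT)$ is zero if and only if $j$ is
exceptional.
\end{lem}
\begin{proof}
If some $f_i$ is not special, let $\beta$ be the least multiple of the $i$-th
unit vector with $r\ge0$. Lemma \ref{lem-monomial} and Proposition
\ref{prop-jacobian} give $\DR^n(\calT)\ne0$. So assume that $f_1$ is a quadric
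and that $f_2,\ldots,f_k$ are linear, with $n'=n-k+1\ge0$.

Suppose first that $2,\ldots,k\in I$. Then $n'\ge2$ and $c=2\bar a_1-n'\le0$,
and $j$ is exceptional exactly if $c$ is odd. If $c$ is even, Lemma
\ref{lem-monomial} applies to $y_1^{-c/2}$ with $r=0$. Let $c$ be odd, and let
$q$ be the restriction of $f_1$ to $L=\var(f_2,\ldots,f_k)\cong\CC^{n'}$. The
module $\calT$ is a quotient of the direct image of $\CC[L][q^{-1}]q^{-a_1}$. So
$\DR^n(\calT)$ is a quotient of the span, in $H^{n'-1}_{\DR}(q^{-1}(1))$, of the
classes $g\omega_L$ with $g$ of odd degree. This span is zero, because the whole
group is spanned by $\omega_L$, on which $x\mapsto-x$ acts with the opposite
sign.

Suppose now that some linear factor has $a_i\notin\ZZ$. As $\sum a_id_i\in\ZZ$,
at least two indices lie outside $I$, so $N\ge n'$. Put
$Y^\circ=Y\setminus\bigcup_{i\notin I}Z_i$. The module $\calT$ is the direct
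image of the connection generated by $\prod_{i\notin I}f_i^{-a_i}$ on the
punctured cone over $Y^\circ$. As in (\ref{eqn-DR}), $\DR^n(\calT)$ is the
$N$-th cohomology of the corresponding local system on $Y^\circ$. The other
cohomology groups vanish, by the argument of Proposition \ref{prop-dim}. Hence
\[
\dim\DR^n(\calT)=|\chi(Y^\circ)|=|\deg c_N(\Theta)|
=\deg(Y)\left|[u^N]\frac{(1+u)^{n'}}{1+2u}\right|=\deg(Y)\,2^{N-n'},
\]
which is not zero.
\end{proof}

\begin{prop}\label{prop-general}
Suppose that the coefficients of $f_1,\ldots,f_k$ are algebraically independent
over $\QQ$, and that $j\ge n$. Then $\res_j=0$ if and only if $j$ is
exceptional.
\end{prop}
\begin{proof}
By Lemma \ref{lem-target} it suffices to show that $\res_j=0$ forces
$\DR^n(\calT)=0$. All objects are defined over the field $K$ generated by the
coefficients, and we work over $K$. Differentiation with respect to the
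coefficient of a monomial $x^\gamma$ in $f_i$ acts on $\calT$ and commutes with
the $\del_l$, so it acts on $\DR^n(\calT)$. For a monomial $g$ and
$\beta\in\NN^k$ it sends $gf^{-a-\beta}$ to
$-(a_i+\beta_i)gx^\gamma f_i^{-1}f^{-a-\beta}$, and $a_i+\beta_i>0$. Since
$j\ge n$, every element $gf^{-a-\beta}$ of degree $-n$ with $g$ a monomial
arises, up to a nonzero scalar, by repeated differentiation from one with
$\beta=0$. These elements span $\DR^n(\calT)$.
\end{proof}

\section{The Bernstein-Sato polynomial}

\subsection{The formula}\hfill

\begin{thm}\label{thm-main}
Let $Q=f_1^{m_1}\cdots f_k^{m_k}$ be a transversal arrangement that is neither a
monomial in independent linear forms nor a power of a quadric. Let $X$ be the
set of integers $j$ with $n\le j\le d$, $1\le e(j/d)\le n-2$ and $\res_j=0$.
Then
\[
b_Q(s)=\prod_{0<\alpha\le1}(s+\alpha)^{e(\alpha)}\cdot
\prod_{\substack{n\le j\le d+\sigma\\ j\notin X}}\left(s+\frac jd\right).
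\]
Moreover:
\begin{enumerate}
\item If $m_i=1$ for all special $f_i$, then $X$ is empty.
\item For fixed $n$, $d_i$ and $m_i$, and for $(f_1,\ldots,f_k)$ in a dense
Zariski open set, $X$ consists of the exceptional integers of Definition
\ref{df-exceptional}.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{cor-bound} we only have to decide for which integers $j>0$ we
have $\mult(j/d)=e(j/d)+1$. If $e=0$, Proposition \ref{prop-e0} and Theorem
\ref{thm-degrees} show that this happens exactly for $n\le j\le d+\sigma$. If
$e\ge1$, then $j\le d\le d+\sigma$. For $e=n-1$ it always happens, and $j\ge n$,
by Propositions \ref{prop-criterion} and \ref{prop-point}. For $1\le e\le n-2$
it happens exactly if $\res_j\ne0$, by Proposition \ref{prop-criterion}, and
this forces $j\ge n$. The formula follows.

Part (1) is Proposition \ref{prop-nonzero}. By Proposition \ref{prop-general},
the conclusion of (2) holds for all tuples with algebraically independent
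coefficients, and these are Zariski dense. The polynomials of degree at most $d$
with a given Bernstein-Sato polynomial form a constructible set \cite{Leykin}.
So the conclusion holds on a dense open set.
\end{proof}

For reduced $Q$ formula (\ref{eqn-main}) reads
\[
b_Q(s)=(s+1)^{\min\{k,n-1\}}\prod_{j=n}^{2d+(n-2)\max d_i-n}
\left(s+\frac jd\right),
\]
which contains both (\ref{eqn-walther}) and the case of an isolated singularity.
For hyperplanes we obtain:

\begin{cor}\label{cor-multi}
Let $H_1,\ldots,H_k$ be $k>n$ linear forms, any $n$ of which are independent.
For arbitrary $m_i\ge1$ with sum $d$, the Bernstein-Sato polynomial of
$\prod H_i^{m_i}$ is
\[
\prod_{0<\alpha\le1}(s+\alpha)^{\min\{n-1,\,|\{i\,:\,m_i\alpha\in\ZZ\}|\}}\cdot
\prod_{j=n}^{d+k-2}\left(s+\frac jd\right).
\]
\end{cor}

The same methods confirm an expectation stated in \cite[\S4]{Walther}.

\begin{cor}
Let $Q=H_1\cdots H_k$ be a reduced generic arrangement with $k>n$, and let
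$g\in R$. Then $\frac{b_Q(s)}{s+1}\,gQ^s\in D[s]\bullet Q^{s+1}$ if and only if
$g\in\frakm^{k-n+1}$.
\end{cor}
\begin{proof}
Take $\alpha=1$. The condition says that $\eps^{n-1}gQ^s\in\calG$ is zero, and
it defines a homogeneous ideal. This ideal contains $\frakm^{k-n+1}$ by Lemma
\ref{lem-euler}. It remains to exclude nonzero $g\in R_{k-n}$. Let $J$ run over
the subsets of $\{1,\ldots,k-1\}$ of size $n-1$. The product of the $H_i$ with
$i<k$ and $i\notin J$ is nonzero at the point $Z_J$ and zero at the other such
points. There are $\dim R_{k-n}$ of these products, so they form a basis, and
$g$ is nonzero at some $Z_J$. Apply Propositions \ref{prop-point} and
\ref{prop-criterion}.
\end{proof}

\subsection{Dependence on the coefficients}\hfill

When a special factor is repeated, the residue condition in Theorem
\ref{thm-main} cannot in general be replaced by a numerical one.

\begin{ex}\label{ex-moduli}
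For $\lambda^3\ne-27$ consider the transversal arrangement
\[
Q=x_1^6f_2,\qquad f_2=x_1^3+x_2^3+x_3^3+\lambda x_1x_2x_3.
\]
Here $d=9$, $\sigma=4$ and $X\subseteq\{3,6\}$. For $j=6$ we have
$\bar a=(1,2/3)$ and $c=0$. As $1\notin\frakA$, Proposition \ref{prop-jacobian}
gives $\res_6(x_1^3)\ne0$.

For $j=3$ we have $Q^{-1/3}=\tau(y_1)$. The substitution $x_1=0$, $y_2=1$,
$y_1=-\lambda x_2x_3$ sends $\frakA$ into $\ideal{x_2^2,x_3^2}$. So if
$\lambda\ne0$, then $y_1\notin\frakA$ and $\res_3\ne0$. If $\lambda=0$, then
\[
Q^{-1/3}=-\del_1\bullet\big(x_1^{-1}f_2^{-1/3}\big)-x_1f_2^{-4/3},
\]
and $\res_3=0$. Therefore
\[
b_Q(s)=(s+1)^2\prod_{l=1}^5\left(s+\frac l6\right)
\prod_{j=j_0}^{13}\left(s+\frac j9\right),\qquad
j_0=\begin{cases}3&\text{if }\lambda\ne0,\\4&\text{if }\lambda=0.\end{cases}
\]
The root $-1/3$ is double for $\lambda\ne0$ and simple for $\lambda=0$. By
Proposition \ref{prop-dim} the dimensions of all $P_j$ are constant in this
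family. So these dimensions, even together with the local Bernstein-Sato
polynomials away from the origin, do not determine $b_Q(s)$.
\end{ex}

\end{document}
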